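\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hilb}{Hilb}

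\begin{document}

\title{Equivariant classes of \(\GL(2)\)-orbits via integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Deopurkar's formula for the equivariant class of an orbit closure in a representation of \(\GL(2)\).
  We read the class off a Hilbert series, which we compute by counting binary forms with prescribed zeros.
\end{abstract}

\maketitle

\section{Introduction}
How often does a given elliptic fibration turn up in a family of fibrations?
How often does a given self-map of the projective line turn up in a family of maps?
Both questions concern the orbit of a vector \(w\) in a representation \(W\) of \(\GL(2)\), and the invariant that answers them is the equivariant class of the orbit closure.
Deopurkar \cite{deo} expressed this class in terms of Newton polygons attached to \(w\).
His proof resolves the orbit map by a stacky weighted blow-up and applies Atiyah--Bott localisation.
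We prove the same formula (Theorem~\ref{thm:main}), in the same generality, without compactifying the group.
The Newton polygons turn out to describe the integral closure of the coordinate ring of the orbit closure, and the rest is calculus.

For a single binary form, the degree of the orbit closure is due to Aluffi--Faber \cite{af} and the equivariant class to Lee--Patel--Tseng \cite[Appendix~B]{lpt}.
Recently, Gotou \cite{got} has studied the degrees of orbits of degenerate self-maps of \(\P^1\).
Our method is closer to a different line of work.
Kazarnovskii \cite{kaz} and Brion \cite{bri} obtained degrees as integrals, by decomposing spaces of sections into irreducible representations.
Timashev \cite{tim} extended this idea to varieties of complexity one and used it to find the degrees of three-dimensional orbit closures in \(\SL(2)\)-representations; see also Moser-Jauslin \cite{mos}.
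His work, which rests on the Luna--Vust theory of invariant valuations \cite{lv}, is the closest precedent for ours.
What we add is that the method gives the whole equivariant class, and that for \(\GL(2)\) the required part of the theory follows in a few lines from Gauss's lemma.

We recall two consequences of the formula in \S\ref{sec:introell} and \S\ref{sec:introrat}, and state the formula itself in \S\ref{sec:intromain}.
Throughout, \(V\) is a two-dimensional vector space over an algebraically closed field \(\kk\) of characteristic \(0\), and \(\Orb(w)\) is the reduced closure of the \(\GL V\)-orbit of \(w\).

\subsection{Elliptic fibrations}\label{sec:introell}
A vector \(w=(f_1,f_2)\) in \(W=\Sym^{4n}V\oplus\Sym^{6n}V\) gives the Weierstrass equation \(y^2=x^3+f_1x+f_2\) over \(\P^1\).
Let \(\Gm\) scale the two summands with weights \(2\) and \(3\), and write \(A_{\Gm}(W)=\Q[h]\).
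For \(u\in\P^1\), put \(c(u)=\min(\frac12\ord_uf_1,\frac13\ord_uf_2)\).

\begin{theorem}[{\cite[Theorem~1.1]{deo}}]\label{thm:ell}
  If \(w\) has finite stabiliser \(\Gamma\subset\GL V\), then in \(A_{\Gm}(W)\) we have
  \[|\Gamma|[\Orb(w)]=2^{4n+3}3^{6n+1}n\Big(4n^3-\sum_{u}c(u)^2(3n-c(u))\Big)h^{10n-2}.\]
\end{theorem}

\subsection{Rational self maps}\label{sec:introrat}
A self-map of \(\P^1\) of degree \(n\geq2\) is given by a coprime pair of binary forms, and hence by a vector \(w\in W=\Hom(V,\Sym^nV)\).
Its automorphism group \(\overline\Gamma\subset\PGL V\) is finite.

\begin{theorem}[{\cite[Theorem~1.2]{deo}}]\label{thm:rat}
  The closure of the orbit of \([w]\) in \(\P W\) has degree \((n^3-n)/|\overline\Gamma|\).
\end{theorem}

\subsection{Main theorem}\label{sec:intromain}
For integers \(p\geq q\), let \(V_{p,q}=\Sym^{p-q}V\otimes(\det V)^{q}\).
Consider
\[W=V_{a_1,b_1}\oplus\dots\oplus V_{a_m,b_m},\quad\text{with } d_i=a_i+b_i>0\text{ for all }i.\]
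Restriction to a maximal torus \(T\) identifies \(A_{\GL V}(W)\) with the symmetric polynomials in \(A_T=\Q[v_1,v_2]\).
The weights of \(V_{p,q}\) are \((p-j)v_1+(q+j)v_2\) for \(0\leq j\leq p-q\).
With \(N=\dim W\), the class \(c_N(W)\) is the product of the weights of \(W\).

Let \(w=(w_1,\dots,w_m)\in W\) be a vector whose stabiliser \(\Gamma\subset\GL V\) is finite.
From now on, the index \(i\) runs only over the components with \(w_i\neq0\).
Choose a generator \(\delta\) of \(\det V\), write \(w_i=f_i\otimes\delta^{b_i}\), and put \(r_i^u=\ord_uf_i\) for \(u\in\P^1\).
The \emph{Newton polygon} of \(w\) at \(u\) is
\[\Lambda^u=\operatorname{conv}\Big\{\tfrac1{d_i}(r_i^u+b_i,\,b_i)\Big\}+\R^2_{\geq0}.\]
List its vertices as \(\lambda^u(0),\dots,\lambda^u(k^u)\), in increasing order of the second coordinate.
Subscripts \(1\) and \(2\) indicate coordinates in \(\R^2\).
Define
\[b=\min_i\frac{b_i}{d_i},\qquad r^u=\min_i\frac{r_i^u+b_i}{d_i},\qquad r^u_\gen=\lambda^u(0)_1-b,\qquad s^u=1-\frac{\lambda^u(0)_1-\lambda^u(1)_1}{\lambda^u(0)_2-\lambda^u(1)_2},\]
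with \(s^u=1\) if \(k^u=0\).
For \(1\leq j\leq k^u\), let \(\eta^u(j)\) and \(\zeta^u(j)\) be the primitive integral inward normals to the two edges through \(\lambda^u(j)\), and let \(N^u(j)\) be their determinant.
Choose a finite set \(A\subset\P^1\) containing all common zeros of the forms \(f_i\) with \(b_i/d_i=b\).
Finally, put
\[L(y)=(1-y)v_1+yv_2,\]
and write \(F_\sym=F(v_1,v_2)+F(v_2,v_1)\) for any function \(F\) of \(v_1\) and \(v_2\).

\begin{theorem}[{\cite[Theorem~1.3]{deo}}]\label{thm:main}
  In \(A_{\GL V}(W)\), we have
  \[|\Gamma|[\Orb(w)]=c_N(W)\Big(F_\sym+\sum_{u\in A}G^u_\sym+\sum_{u\in A}\sum_{j=1}^{k^u}H^u(j)_\sym\Big),\]
  where
  \begin{align*}
    F&=\frac{2}{L(b)(v_1-v_2)^3}-\frac{2b-1}{L(b)^2(v_1-v_2)^2},\\
    G^u&=\frac{1}{L(r^u)(v_1-v_2)^3}-\frac{s^u}{L(b)(v_1-v_2)^3}-\frac{r^u_\gen}{L(b)^2(v_1-v_2)^2},\\
    H^u(j)&=\frac{|N^u(j)|}{\eta^u(j)_1\,\zeta^u(j)_1}\cdot\frac{1}{L(\lambda^u(j)_2)(v_1-v_2)^3}.
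  \end{align*}
\end{theorem}

\begin{remark}
  The statement in the arXiv version of \cite{deo} has \(((1-b)v_1+v_2)^2\) in the two places where we have \(L(b)^2\).
  This is a misprint: the computation in \cite[\S6.3]{deo} gives \(L(b)^2\).
  As a check, let \(w\in V\oplus V\) be a basis of \(V\) and take \(A=\emptyset\).
  The formula above gives the correct class \(1\), whereas the misprinted one has a pole along \(v_1+v_2=0\).
\end{remark}

\subsection{Ideas in the proof}
Let \(S\) be the ring of functions on \(\GL V\) that are integral over the coordinate ring of \(\Orb(w)\).
The class \(|\Gamma|[\Orb(w)]\) is determined by the leading term of the Hilbert series of \(S\).
By the Peter--Weyl theorem, \(S\) is specified by a space of binary forms \(S_{p,q}\subset V_{p,q}\) for each \((p,q)\).

The key point is that a form lies in \(S_{p,q}\) exactly when appending it to \(w\) enlarges none of the Newton polygons.
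We check this with valuations.
Binary forms split into linear factors, so it is enough to understand the valuations of linear forms.

Thus \(S_{p,q}\) is cut out by orders of vanishing on \(\P^1\), and its dimension is evident.
Summing over \((p,q)\) expresses the class as an integral in one variable, against a piecewise linear density.
Taylor's formula turns this integral into \(F\), \(G^u\), and \(H^u(j)\).

\subsection{Conventions and organisation}
Chow rings have rational coefficients.
A point \(u\in\P^1\) corresponds to a non-zero linear form \(\ell_u\in V\), unique up to scaling, and \(\ord_uf\) is the multiplicity of \(\ell_u\) as a factor of \(f\).
For a real number \(t\), we write \(t_+=\max(t,0)\).
Apart from textbook algebra, the only input is the standard relation between Hilbert series and equivariant classes.
We use no result of \cite{deo} or of the theory of embeddings.

Section~\ref{sec:hilb} reduces the problem to the Hilbert series of \(S\).
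Section~\ref{sec:closure} determines \(S\).
Section~\ref{sec:asymp} extracts the leading term and proves Theorem~\ref{thm:main}.
Section~\ref{sec:app} recovers Theorems~\ref{thm:ell} and~\ref{thm:rat}.

\section{Class of an orbit using a Hilbert series}\label{sec:hilb}
Let \(\chi_1,\dots,\chi_N\) be the weights of \(W\), viewed as linear forms in \(v=(v_1,v_2)\).
Grade \(\kk[W]\) by the character group of \(T\), so that the coordinates dual to a weight basis have degrees \(\chi_1,\dots,\chi_N\).
Since the \(d_i\) are positive, the \(\chi_l\) are all positive on an open neighbourhood of \((1,1)\in\R^2\).
In this section and in Section~\ref{sec:asymp}, we take \(v\) in this neighbourhood, with \(v_1\neq v_2\).
The forms \(L(b)\) and \(L(1-b)\) are positive multiples of weights of \(W\), so \(L\) is positive on \([b,1-b]\).

We recall the following standard fact.
For a finitely generated graded \(\kk[W]\)-module \(M\), we have
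\begin{equation}\label{eq:kpoly}
  \Hilb_M(v):=\sum_\chi(\dim M_\chi)\,e^{-\chi}=\frac{\mathcal K_M(v)}{\prod_l(1-e^{-\chi_l})},
\end{equation}
where \(\mathcal K_M\) is a finite integral combination of exponentials \(e^{-\chi}\).
If the support of \(M\) has codimension \(c\), then the Taylor series of \(\mathcal K_M\) at \(0\) has no terms of degree less than \(c\).
Its term of degree \(c\), called the multidegree, is the class in \(A_T(W)\) of the codimension \(c\) cycle of \(M\).
See \cite[Theorem~8.20 and \S8.5]{ms} and \cite[Proposition~1.19]{kms}.

The coordinate ring of \(\Orb(w)\) is the subring \(R\subset\kk[\GL V]\) generated by the coordinates of the map \(g\mapsto gw\).
Let \(S\) be the integral closure of \(R\) in \(\kk[\GL V]\).
Since \(\GL V\) is normal, \(S\) is also the integral closure of \(R\) in the function field \(\kk(\GL V)\), which has degree \(|\Gamma|\) over the fraction field of \(R\).
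Hence \(S\) is a normal noetherian domain with fraction field \(\kk(\GL V)\), and it is a finite \(R\)-module of rank \(|\Gamma|\).
Left translations preserve \(R\), and therefore \(S\).
In particular, \(S\) is a graded \(\kk[W]\)-module, in which \(\varphi\) has degree \(\chi\) if \(\varphi(tg)=\chi(t)\varphi(g)\) for all \(t\in T\).

\begin{proposition}\label{prop:limit}
  We have
  \[\frac{|\Gamma|[\Orb(w)]}{c_N(W)}=\lim_{\epsilon\to0^+}\epsilon^4\Hilb_S(\epsilon v).\]
\end{proposition}
\begin{proof}
  The cycle of \(S\) is \(|\Gamma|\cdot\Orb(w)\), of codimension \(N-4\).
  At \(\epsilon v\), the numerator in \eqref{eq:kpoly} is therefore \(\epsilon^{N-4}|\Gamma|[\Orb(w)]+O(\epsilon^{N-3})\).
  The denominator is \(\epsilon^Nc_N(W)+O(\epsilon^{N+1})\).
\end{proof}

The Peter--Weyl theorem gives \(\kk[\GL V]=\bigoplus_{p\geq q}V_{p,q}^*\otimes V_{p,q}\), where \(\xi\otimes x\) is the function \(g\mapsto\xi(gx)\).
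Left translations act on the first factors, so
\[S=\bigoplus_{p\geq q}V_{p,q}^*\otimes S_{p,q},\]
where \(S_{p,q}\) consists of the \(x\in V_{p,q}\) such that all coordinates of \(g\mapsto gx\) lie in \(S\).
The Hilbert series of \(V_{p,q}^*\) is the geometric sum \(\sum_{j=0}^{p-q}e^{-(p-j)v_1-(q+j)v_2}\).
Summing it, we get
\begin{equation}\label{eq:weyl}
  \Hilb_S(v)=\sum_{p\geq q}\dim S_{p,q}\cdot\left(\frac{e^{-pv_1-qv_2}}{1-e^{v_1-v_2}}\right)_{\!\sym}.
\end{equation}
Since \(S\) is finite over \(\kk[W]\) and the \(d_i\) are positive, only finitely many non-zero terms have \(p+q\leq0\).
They do not affect the limit in Proposition~\ref{prop:limit}.

\section{Newton polygons and integral closure}\label{sec:closure}
Let \(K\supset\kk\) be a field with a discrete valuation \(\nu\) that is trivial on \(\kk\).
For a \(\kk\)-vector space \(U\) and \(x\in U\otimes K\), let \(\nu(x)\) be the least valuation of the coordinates of \(x\) in a basis of \(U\).
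This does not depend on the basis.

The next lemma is an elementary form of the description of invariant valuations in \cite{lv}.
It takes the place of the computation of base ideals in \cite[\S5]{deo}.

\begin{lemma}\label{lem:val}
  For every \(g\in\GL(V\otimes K)\), there are a point \(u\in\P^1\) and integers \(\alpha,\beta,\gamma\) with \(\beta,\gamma\geq0\) such that, for all \(p\geq q\) and all non-zero \(x=f\otimes\delta^q\in V_{p,q}\),
  \begin{equation}\label{eq:val}
    \nu(gx)=(p+q)\alpha+(\ord_uf+q)\beta+q\gamma.
  \end{equation}
  Conversely, every \((u,\alpha,\beta,\gamma)\) with \(\beta,\gamma>0\) arises from some \(g\) over \(K=\kk(\!(t)\!)\).
\end{lemma}
\begin{proof}
  Let \(\alpha\) be the minimum of \(\nu(g\ell)\) over \(\ell\in V\); it is attained on any basis.
  The \(\ell\) with \(\nu(g\ell)>\alpha\) form a proper subspace of \(V\), which is contained in \(\kk\ell_u\) for some \(u\).
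  Write \(\nu(g\ell_u)=\alpha+\beta\), so that \(\beta\geq0\).
  Choose \(\ell'\in V\) with \(\delta=\ell'\wedge\ell_u\).
  Then \(\nu(g\delta)=\nu(g\ell'\wedge g\ell_u)=2\alpha+\beta+\gamma\) for some \(\gamma\geq0\).

  The form \(f\) is a scalar times a product of \(p-q\) linear forms, of which exactly \(\ord_uf\) are proportional to \(\ell_u\).
  By Gauss's lemma, \(\nu(gf)=(p-q)\alpha+\beta\ord_uf\).
  Adding \(q\,\nu(g\delta)\) gives \eqref{eq:val}.

  For the converse, define \(g\) by \(g\ell'=t^\alpha\ell'\) and \(g\ell_u=t^{\alpha+\beta}(\ell'+t^\gamma\ell_u)\).
\end{proof}

For a non-zero \(x=f\otimes\delta^q\in V_{p,q}\) with \(p+q>0\), define
\[P^u(x)=\frac1{p+q}(\ord_uf+q,\ q)\in\R^2.\]
Then \(\Lambda^u=\operatorname{conv}\{P^u(w_i)\}+\R^2_{\geq0}\), and \eqref{eq:val} becomes
\begin{equation}\label{eq:theta}
  \nu(gx)=(p+q)\,\theta(P^u(x)),\quad\text{where }\theta(z)=\alpha+\beta z_1+\gamma z_2.
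\end{equation}
In particular, \(\nu(gw)\geq0\) if and only if \(\theta\geq0\) on \(\Lambda^u\).

\begin{proposition}\label{prop:closure}
  Suppose \(p+q>0\).
  A non-zero \(x\in V_{p,q}\) lies in \(S_{p,q}\) if and only if \(P^u(x)\in\Lambda^u\) for all \(u\in\P^1\).
\end{proposition}
\begin{proof}
  Suppose \(P^u(x)\in\Lambda^u\) for all \(u\).
  Take \(K=\kk(\GL V)\), and let \(g\in\GL(V\otimes K)\) be the generic point.
  Let \(\nu\) be a discrete valuation of \(K\) that is non-negative on \(S\), and let \(u\) and \(\theta\) be given by Lemma~\ref{lem:val}.
  We have \(\nu(gw)\geq0\), so \(\theta\geq0\) on \(\Lambda^u\), and so \(\nu(gx)\geq0\) by \eqref{eq:theta}.
  Being normal and noetherian, \(S\) is the intersection of the valuation rings of these \(\nu\).
  Hence the coordinates of \(gx\) lie in \(S\).

  Now suppose \(P^u(x)\notin\Lambda^u\) for some \(u\).
  Choose an affine function \(\theta(z)=\alpha+\beta z_1+\gamma z_2\) that is positive on \(\Lambda^u\) and negative at \(P^u(x)\).
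  Necessarily \(\beta,\gamma\geq0\).
  After a small perturbation and a rescaling, we may assume that \(\alpha,\beta,\gamma\) are integers and \(\beta,\gamma>0\).
  Lemma~\ref{lem:val} then gives a \(g\) over \(\kk(\!(t)\!)\) with \(\nu(gw)\geq0\) and \(\nu(gx)<0\).
  Evaluation at \(g\) sends \(R\) into \(\kk[\![t]\!]\).
  Since \(\kk[\![t]\!]\) is integrally closed, it also sends \(S\) into \(\kk[\![t]\!]\).
  Therefore \(x\notin S_{p,q}\).
\end{proof}

For \(y\geq b\), define
\[\phi^u(y)=\min\{z\mid(z,y)\in\Lambda^u\},\qquad\psi^u(y)=(\phi^u(y)-y)_+,\qquad\mu(y)=(1-2y)_+-\sum_{u\in A}\psi^u(y).\]
If \(u\notin A\), then \((b,b)\in\Lambda^u\), and so \(\psi^u=0\).

\begin{corollary}\label{cor:dim}
  Suppose \(d=p+q>0\), and put \(y=q/d\), so that \(y\leq1/2\).
  If \(y<b\), then \(S_{p,q}=0\).
  Otherwise, \(\dim S_{p,q}\) differs from \(d\cdot\mu(y)_+\) by at most \(|A|+1\).
\end{corollary}
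\begin{proof}
  The condition \(P^u(f\otimes\delta^q)\in\Lambda^u\) says that \(y\geq b\) and \(\ord_uf\geq d\,\psi^u(y)\).
  The forms \(f\) have degree \(p-q=d(1-2y)\).
  So, for \(y\geq b\),
  \[\dim S_{p,q}=\Big(d(1-2y)+1-\sum_{u\in A}\lceil d\,\psi^u(y)\rceil\Big)_+.\qedhere\]
\end{proof}

\section{Asymptotics of the Hilbert series}\label{sec:asymp}
\subsection{The class as an integral}
Put
\[\Phi(y)=\left(\frac{2}{(v_2-v_1)L(y)^3}\right)_{\!\sym}=\frac{2}{v_2-v_1}\left(\frac1{L(y)^3}-\frac1{L(1-y)^3}\right).\]

\begin{proposition}\label{prop:integral}
  We have
  \[|\Gamma|[\Orb(w)]=c_N(W)\int_b^{1/2}\mu(y)_+\,\Phi(y)\dd y.\]
\end{proposition}
\begin{proof}
  Use the coordinates \((p,q)=(\tau(1-y),\tau y)\), in which \(pv_1+qv_2=\tau L(y)\) and \(\mathrm dp\dd q=\tau\dd\tau\dd y\).
  Consider the sum
  \[\epsilon^3\sum_{p+q>0}\dim S_{p,q}\cdot e^{-\epsilon(pv_1+qv_2)}.\]
  By Corollary~\ref{cor:dim}, it runs over the lattice points of the cone given by \(\tau>0\) and \(b\leq y\leq1/2\).
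  On this cone, \(L(y)\) is bounded below by a positive constant, and there are \(O(\tau)\) lattice points for each \(\tau\).
  So replacing \(\dim S_{p,q}\) by \(\tau\mu(y)_+\) changes the sum by \(O(\epsilon)\).
  The result is a Riemann sum of mesh \(\epsilon\) for \(\tau\mu(y)_+e^{-\tau L(y)}\), which is continuous and decays exponentially on the cone.
  As \(\epsilon\to0^+\), it tends to
  \[\int_b^{1/2}\!\int_0^\infty\tau^2\mu(y)_+e^{-\tau L(y)}\dd\tau\dd y=\int_b^{1/2}\frac{2\,\mu(y)_+}{L(y)^3}\dd y.\]
  The same holds with \(v_1\) and \(v_2\) exchanged.
  Since \(\epsilon/(1-e^{\epsilon(v_1-v_2)})\) tends to \(1/(v_2-v_1)\), the claim follows from \eqref{eq:weyl} and Proposition~\ref{prop:limit}.
\end{proof}

Proposition~\ref{prop:integral} already determines the class.
It remains to bring it into the form of Theorem~\ref{thm:main}.

\subsection{Shape of the density}
Fix \(u\in A\).
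Since \(0\leq r_i^u\leq a_i-b_i\), the points \(P^u(w_i)\), and hence the vertices of \(\Lambda^u\), lie in the triangle
\begin{equation}\label{eq:triangle}
  b\leq z_2\leq z_1\leq1-z_2.
\end{equation}
We have \(\lambda^u(0)_2=b\) and \(\lambda^u(k^u)_1=r^u\).
The function \(\phi^u\) is convex and piecewise linear, and it equals \(r^u\) for \(y\geq\lambda^u(k^u)_2\).
Along an edge with normal \(\eta\), its slope is \(-\eta_2/\eta_1\).
So, for \(j\geq1\), the slope increases at \(y=\lambda^u(j)_2\) by
\[\kappa^u_j=\frac{|N^u(j)|}{\eta^u(j)_1\,\zeta^u(j)_1}.\]
Thus \(\phi^u(y)=r^u+\sum_{j\geq1}\kappa_j^u(\lambda^u(j)_2-y)_+\).
By \eqref{eq:triangle}, we have \(\lambda^u(j)_2\leq\lambda^u(k^u)_2\leq r^u\leq1-b\), and therefore
\begin{equation}\label{eq:ramps}
  \psi^u(y)=(r^u-y)_++\sum_{j=1}^{k^u}\kappa^u_j\,(\lambda^u(j)_2-y)_+.
\end{equation}
The value and the slope of \(\phi^u\) at \(b\) give
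\begin{equation}\label{eq:atb}
  \psi^u(b)=r^u_\gen\qquad\text{and}\qquad1+\sum_{j=1}^{k^u}\kappa_j^u=s^u.
\end{equation}

The following lemma lets us dispense with the positive part in Proposition~\ref{prop:integral}.
\begin{lemma}\label{lem:reflect}
  For \(b\leq y\leq1/2\), we have \(\mu(y)_+=\mu(y)-\mu(1-y)\).
\end{lemma}
\begin{proof}
  Let \(\rho\leq1-b\) be the largest among \(1/2\) and the \(r^u\) for \(u\in A\).
  We claim that
  \[\sum_{u\in A}\psi^u(y)=(\rho-y)_+\quad\text{for }y\geq1-\rho.\]
  If \(\rho=1/2\), both sides vanish by \eqref{eq:ramps}.
  Otherwise, choose \(u\) with \(r^u=\rho\) and \(i\) with \(P^u(w_i)=\lambda^u(k^u)\).
  By \eqref{eq:triangle}, we have \(\lambda^u(k^u)_2\leq1-\rho\), so \(\psi^u(y)=(\rho-y)_+\) for \(y\geq1-\rho\).
  For \(u'\neq u\), the inequality \(r_i^u+r_i^{u'}\leq a_i-b_i\) gives \(r^{u'}\leq1-\rho\), so \(\psi^{u'}(y)=0\) for \(y\geq1-\rho\).
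  This proves the claim.

  For \(y\in[1-\rho,1/2]\), the claim gives \(\mu(y)=\mu(1-y)=1-\rho-y\leq0\), as required.
  For \(y\in[b,1-\rho]\), it gives \(\mu(1-y)=0\), and we must show that \(\mu(y)\geq0\).
  On this interval \(\mu\) is concave, and \(\mu(1-\rho)=0\).
  Moreover, if \(b_i/d_i=b\), then \(\sum_u\psi^u(b)\leq\sum_ur_i^u/d_i\leq1-2b\).
  So \(\mu(b)\geq0\), and we are done.
\end{proof}

\subsection{Proof of the main theorem}
Since \(\Phi(1-y)=-\Phi(y)\), Proposition~\ref{prop:integral} and Lemma~\ref{lem:reflect} give
\begin{equation}\label{eq:unfolded}
  |\Gamma|[\Orb(w)]=c_N(W)\int_b^{1-b}\mu(y)\,\Phi(y)\dd y.
\end{equation}
Put \(E(y)=1/L(y)\).
Then \(E'=(v_1-v_2)L^{-2}\) and \(E''=2(v_1-v_2)^2L^{-3}\), so that
\[\Phi=-\big((v_1-v_2)^{-3}E''\big)_\sym.\]
For \(c\in[b,1-b]\), Taylor's formula with integral remainder reads
\[\int_b^{1-b}(c-y)_+E''(y)\dd y=E(c)-E(b)-(c-b)E'(b).\]
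Taking \(c=1/2\), we get
\[\int_b^{1-b}(1-2y)_+E''(y)\dd y=2E(1/2)-2E(b)+(2b-1)E'(b)=2E(1/2)-(v_1-v_2)^3F.\]
Applying the formula to each term of \eqref{eq:ramps} and using \eqref{eq:atb}, we get
\begin{align*}
  \int_b^{1-b}\psi^u(y)E''(y)\dd y&=E(r^u)-s^uE(b)-r^u_\gen E'(b)+\sum_{j=1}^{k^u}\kappa_j^uE(\lambda^u(j)_2)\\
  &=(v_1-v_2)^3\Big(G^u+\sum_{j=1}^{k^u}H^u(j)\Big).
\end{align*}
Subtract the second identity, for each \(u\in A\), from the first.
Then multiply by \(-(v_1-v_2)^{-3}\) and symmetrise.
The term \(E(1/2)=2/(v_1+v_2)\) is symmetric, so it drops out, leaving
\[\int_b^{1-b}\mu(y)\,\Phi(y)\dd y=F_\sym+\sum_{u\in A}G^u_\sym+\sum_{u\in A}\sum_{j=1}^{k^u}H^u(j)_\sym.\]
With \eqref{eq:unfolded}, this proves Theorem~\ref{thm:main} for all \(v\) in a non-empty open subset of \(\R^2\).
Both sides of the theorem are rational functions of \(v\), so they are equal.
\qed

\section{Applications}\label{sec:app}
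As \(v\) tends to \((1,1)\), the function \(\Phi(y)\) tends to \(6(1-2y)\), uniformly on \([b,1-b]\).
By \eqref{eq:unfolded} and homogeneity, on the diagonal \(v_1=v_2\) we have
\begin{equation}\label{eq:diagonal}
  |\Gamma|[\Orb(w)]=\frac{c_N(W)}{v_1^4}\cdot D,\quad\text{where }D=6\int_b^{1-b}(1-2y)\,\mu(y)\dd y.
\end{equation}
The term \((1-2y)_+\) of \(\mu\) contributes \((1-2b)^3\) to \(D\).
A term \((c-y)_+\) contributes \(3(c-b)^2(1-2c)+4(c-b)^3\).

\subsection{Orbits of elliptic fibrations}
\begin{proof}[Proof of Theorem~\ref{thm:ell}]
  Here \(b=0\) and \(\psi^u(y)=(r^u-y)_+\) with \(r^u=c(u)/2n\).
  Hence
  \[D=1-\sum_u\big(3(r^u)^2-2(r^u)^3\big)=\frac1{4n^3}\Big(4n^3-\sum_uc(u)^2(3n-c(u))\Big).\]
  The centre of \(\GL V\) acts with weights \(4n\) and \(6n\), so the \(\Gm\)-equivariant class is obtained by putting \(v_1=v_2=h/2n\).
  Then \(c_N(W)=(2h)^{4n+1}(3h)^{6n+1}\), and \eqref{eq:diagonal} gives the theorem.
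\end{proof}

\subsection{Orbits of rational self maps}
\begin{proof}[Proof of Theorem~\ref{thm:rat}]
  We decompose \(W\) as in \cite[\S7.2]{deo}.
  Let \(X,Y\) be a basis of \(V\), and let the coprime forms \(B_1,B_2\) be their images under \(w\).
  Under \(W\cong V_{n-1,0}\oplus V_{n,-1}\), the components of \(w\) are given by
  \[f_1=\partial_XB_1+\partial_YB_2\quad\text{and}\quad f_2=YB_1-XB_2\neq0.\]
  So \(b=-1/(n-1)\).
  Euler's identity gives \((n+1)B_1=Xf_1+\partial_Yf_2\) and \((n+1)B_2=Yf_1-\partial_Xf_2\).
  Hence \(f_1\) does not vanish at a multiple zero of \(f_2\).
  It follows that \(\psi^u(y)=(\ord_uf_2)\cdot(-y)_+\) for every \(u\).
  Therefore \(\mu(y)=(1-2y)_+-(n+1)(-y)_+\), whatever the map, and
  \[D=\frac{(n+1)^3-(n+1)(3n+1)}{(n-1)^3}=\frac{n(n+1)}{(n-1)^2}.\]
  The centre acts with weight \(n-1\).
  So the degree is obtained by putting \(v_1=v_2=1/(n-1)\), which makes \(c_N(W)=1\), and we have \(|\Gamma|=(n-1)|\overline\Gamma|\).
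  By \eqref{eq:diagonal}, the degree is \((n-1)^3D/|\overline\Gamma|=(n^3-n)/|\overline\Gamma|\).
\end{proof}

\end{document}
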